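\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\title{\textbf{The exact range of the Bernstein--von Mises theorem for two-step estimation in differential equation models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-step Bayesian method for ordinary differential equations puts a spline prior on the regression function and maps each posterior draw to the parameter that best matches its derivative. Bhaumik and Ghosal obtained a Bernstein--von Mises theorem for this method with splines of order $m\ge5$, a true function with $m$ derivatives, and $k_n$ knot intervals where $n^{1/(2m)}\ll k_n\ll n^{1/8}$. We give necessary and sufficient conditions, for every $m\geq2$. For smooth models with a uniformly consistent first step, and unless an explicit constant vanishes, the exact range is $n^{1/(4m)}\ll k_n\ll n^{1/3}$ if a parameter derivative of the vector field has nonzero curl along the true curve. For scalar equations and gradient systems it is $n^{1/(4m)}\ll k_n\ll n^{1/2}$. The true function need not solve the equations, and we also determine how smooth it must be. One square integrable derivative suffices for gradient systems, and Sobolev smoothness $5/4$ suffices for all systems. In the presence of curl, no estimator is $\sqrt n$-consistent at all functions of a lower smoothness, and there the two-step posterior attains the best possible rate.
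\end{abstract}

\section{Introduction}

Consider noisy observations of a curve $f_\theta:[0,1]\to\R^d$ that is specified only through a system of ordinary differential equations (ODEs)
\begin{equation}\label{ode}
f_\theta'(t)=F(t,f_\theta(t),\theta),\qquad \theta\in\Theta\subset\R^p .
\end{equation}
The vector field $F$ is known and $\theta$ is to be estimated. A familiar case is the Lotka--Volterra system,
\[
F(t,y,\theta)=(\theta_1y_1-\theta_2y_1y_2,\ -\theta_3y_2+\theta_4y_1y_2)^T .
\]
A least squares fit requires a numerical solution of \eqref{ode} at every trial value of $\theta$.

The two-step method of Varah (1982) avoids this cost. It smooths the data, and then chooses $\theta$ so that the smoothed curve nearly satisfies \eqref{ode}. Brunel (2008) studied its asymptotics for regression splines. Gugushvili and Klaassen (2012) proved $\sqrt n$-consistency for kernel smoothers when the solution has four derivatives. For correctly specified systems that are linear in functions of the parameter, Dattner and Klaassen (2015) showed that a different estimator, based on the integrated equation, is $\sqrt n$-consistent with smoothness $3/2$, or $1$ under a boundedness condition.

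Bhaumik and Ghosal (2014) introduced the Bayesian two-step method and allowed the true curve $f_0$ to lie outside the model. Their Bernstein--von Mises theorem, for splines of order $m$ on $k_n$ intervals, requires
\begin{equation}\label{old}
m\ge5,\qquad f_0\in C^m,\qquad n^{1/(2m)}\ll k_n\ll n^{1/8}.
\end{equation}
The same conditions appear in Bhaumik and Ghosal (2015), and we know of no weaker ones for this posterior. Bhaumik and Ghosal (2017) obtained efficiency and the range $m\geq 3$, $n^{1/(2m)}\ll k_n\ll n^{1/2}$ for another procedure, which solves the ODEs numerically. Bhaumik, Shi and Ghosal (2022) treated partial differential equations.

General results on posterior distributions of smooth functionals, in weak metrics, are due to Castillo and Nickl (2013), Castillo and Rousseau (2015) and Rosa (2026). The last two papers analyze the posterior bias of quadratic functionals, which is also the source of our limit $n^{1/2}$. Panov and Spokoiny (2015) found a critical dimension $n^{1/3}$ for general likelihoods. Our likelihood is exactly Gaussian, and our limit $n^{1/3}$ comes from the functional.

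In this paper we keep the prior and the parameter map of Bhaumik and Ghosal (2014) and replace \eqref{old} by necessary and sufficient conditions. Their linearization error is bounded by the squared supremum norms of $h$ and $h'$, where $h$ is the error of the first step. After integration by parts, however, $h'$ enters the second order term only through a signed area $\int h^TCh'$, where the antisymmetric matrix $C$ is a curl. Antisymmetry makes the area of the noise have mean zero. Its standard deviation is of exact order $k_n^{3/2}/n$, which is negligible precisely when $k_n\ll n^{1/3}$. The same area determines the smoothness threshold $5/4$, because small loops in $f_0$ can move the parameter without being statistically visible.

Section 2 sets out the model and the prior. Section 3 states the main results. Section 4 covers correlated errors with unknown covariance and a borderline class of systems. Section 5 works out examples, and Section 6 contains the proofs.

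\section{Notations, model assumptions and prior specification}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_r$ for the norm of $L_r[0,1]$, and $H^\alpha$ for the $L_2$-Sobolev space on $[0,1]$. Integrals without limits are over $t\in[0,1]$, and ``smooth'' means infinitely differentiable. The relations $a_n\ll b_n$ and $a_n\lesssim b_n$ mean $a_n=o(b_n)$ and $a_n=O(b_n)$.

The data are
\[
Y_i=f_0(x_i)+\varepsilon_i\in\R^d,\qquad i=1,\dots,n,
\]
with nonrandom $x_i\in[0,1]$. The coordinates of the errors are i.i.d.\ with mean zero and variance $\sigma_0^2\in(0,\infty)$. For a weight function $w$ and $g\in H^1$ put
\[
R_g^2(\eta)=\int|g'(t)-F(t,g(t),\eta)|^2w(t)\,dt,\qquad \psi(g)=\arg\min_{\eta\in\Theta}R_g(\eta),
\]
with a measurable choice in case of ties. The target is $\theta_0=\psi(f_0)$.

Let $\mathbb S$ be the space of splines of order $m$ with simple knots $j/k$, $0<j<k$, where $k=k_n$. Its B-spline basis is $N_1,\dots,N_{k+m-1}$, and $X_n=(N_j(x_i))$. The working error distribution is $N(0,\sigma^2)$. The $d$ vectors of spline coefficients have independent $N(0,nk^{-1}(X_n^TX_n)^{-1})$ priors. Write $P_ny=\sum_iy_i\ell_i$ for the least squares spline fitted to $y_1,\dots,y_n$. We apply $P_n$ to vectors coordinatewise, and to functions through their values at the $x_i$. By conjugacy a posterior draw can be written as
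\begin{equation}\label{draw}
f=c_nP_nY+\sigma c_n^{1/2}P_nZ,\qquad c_n=(1+\sigma^2k/n)^{-1},
\end{equation}
where $Z_1,\dots,Z_n$ are independent $N(0,I_d)$ vectors, independent of $Y$. We study the posterior distribution $\Pi(\cdot|Y)$ of $\theta=\psi(f)$. The symbols $o_P$ and $O_P$ refer to the joint law of the data and the draw. Thus an event has vanishing probability exactly when its posterior probability tends to zero in probability.

We use the following assumptions. Here $Q_n$ is the empirical distribution function of the design.
\begin{itemize}
\item[(A1)] $\Theta$ is compact and $F$ is $C^3$ on a neighborhood of $[0,1]\times\R^d\times\Theta$. The weight $w\ge0$ is $C^1$, with $w(0)=w(1)=0$.
\item[(A2)] $f_0\in H^1$. The minimizer $\theta_0$ of $R_{f_0}$ is unique and interior to $\Theta$, and the Hessian $J$ of $R_{f_0}^2/2$ at $\theta_0$ is nonsingular.
\item[(A3)] $m\ge2$, $k\to\infty$ and $D_n:=\sup_t|Q_n(t)-Q(t)|\ll1/k$, where $Q$ has a positive continuous density $q$ on $[0,1]$.
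\end{itemize}
Since $D_n\ge1/(2n)$, (A3) implies $k\ll n$.

The parameter solves the estimating equation $U(f,\theta)=0$ when it is interior to $\Theta$, where
\[
U(g,\eta)=-\tfrac12J^{-1}\partial_\eta R_g^2(\eta)=J^{-1}\int \{\partial_\eta F(t,g,\eta)\}^T\{g'-F(t,g,\eta)\}\,w .
\]
Each coordinate $U_l(\cdot,\eta)$ is a functional of the form
\begin{equation}\label{form}
\I(g)=\int\{G_0(t,g)+G(t,g)^Tg'\},\qquad G(0,\cdot)=G(1,\cdot)=0 .
\end{equation}
With such a functional we associate a vector $e$ and an antisymmetric matrix $C$, the curl of $G$:
\[
e(t,y)=\partial_yG_0-\partial_tG,\qquad C_{ab}(t,y)=\frac{\partial G_b}{\partial y_a}-\frac{\partial G_a}{\partial y_b},\quad 1\le a,b\le d .
\]
For $U_l(\cdot,\eta)$ we call them $e_l(t,y,\eta)$ and $C_l(t,y,\eta)$. Let $A_l(t)$ and $M_l(t)$ be the value and the Jacobian matrix, at $y=f_0(t)$, of
\[
y\mapsto e_l(t,y,\theta_0)+C_l(t,y,\theta_0)f_0'(t).
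\]
The $p\times d$ matrix $A$ with rows $A_l^T$ is the matrix $A(t)$ of Bhaumik and Ghosal (2014). Our last assumption is
\begin{itemize}
\item[(A4)] $V=\int AA^T/q$ is nonsingular.
\end{itemize}

Put $C_l^0(t)=C_l(t,f_0(t),\theta_0)$. We call the system \emph{rotational} at $f_0$ if some $C_l^0$ is not identically zero. Equivalently, for some $l$ and some $t$ with $w(t)>0$, the matrix $\partial_y\partial_{\eta_l}F(t,f_0(t),\theta_0)$ is not symmetric. We call it a \emph{gradient system} if $\partial_yF(t,y,\eta)-\partial_yF(t,y,\theta_0)$ is symmetric for all arguments. Every scalar equation is a gradient system. Set
\[
\omega=0\ \text{ for gradient systems},\qquad \omega=1\ \text{ otherwise}.
\]

\section{Main results}

Let $\theta_n=\psi(P_nf_0)$ be the value that the two-step method returns on noiseless data, and let $\Delta_n=\sqrt n\int A\,P_n\varepsilon$. We begin with the linearization.

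\begin{theorem}\label{t1}
Assume (A1)--(A3) and $k^{2+\omega}\ll n$. Then $\theta_n\to\theta_0$ and
\[
\sqrt n(\theta-\theta_n)=\sqrt n\int A\,(f-P_nf_0)+o_P(1).
\]
\end{theorem}

\begin{theorem}\label{t2}
Assume (A1)--(A4) and $k^{2+\omega}\ll n$. Then $\Delta_n$ converges in law to $N(0,\sigma_0^2V)$, and
\[
\big\|\Pi(\sqrt n(\theta-\theta_0)\in\cdot\,|Y)-N(\Delta_n+\sqrt n(\theta_n-\theta_0),\ \sigma^2V)\big\|_{TV}=o_P(1).
\]
\end{theorem}

\subsection*{Remark 1}
A remainder that is $o_P(1)$ need not preserve convergence in total variation, so Theorem \ref{t2} is not a formal consequence of Theorem \ref{t1}. The corresponding step in Bhaumik and Ghosal (2014) treats the remainder as a fixed shift. We control the derivative of $\psi$ instead.

\medskip
The Bernstein--von Mises property is the statement
\begin{equation}\label{bvm}
\big\|\Pi(\sqrt n(\theta-\theta_0)\in\cdot\,|Y)-N(\Delta_n,\sigma^2V)\big\|_{TV}=o_P(1).\tag{BvM}
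\end{equation}
When $\sigma=\sigma_0$, it gives equal-tailed credible intervals their nominal asymptotic coverage. To state the converse of Theorem \ref{t2}, define $\kappa\in\R^p$ by
\[
\kappa_l=\frac{\sigma^2+\sigma_0^2}{2}\int\frac{\tr M_l}{q}-\sigma^2\int A_l^Tf_0 .
\]

\begin{theorem}\label{t3}
Assume (A1)--(A4) and $\|f-f_0\|_\infty=o_P(1)$. Suppose that the system is rotational at $f_0$, or that it is a gradient system with $\kappa\ne0$. Then \eqref{bvm} holds if and only if
\[
k^{2+\omega}\ll n\qquad\text{and}\qquad\sqrt n(\theta_n-\theta_0)\to0 .
\]
\end{theorem}

\subsection*{Remark 2}
The condition $\|f-f_0\|_\infty=o_P(1)$ says that the first step is uniformly consistent. By Lemma \ref{noise} it holds for normal errors if $k\log k\ll n$, and for errors with $r\ge2$ moments if $k\ll n^{r/(r+2)}$.

\medskip
It remains to evaluate the nonrandom quantity $\theta_n-\theta_0$. With $B_{2m}$ denoting the Bernoulli number, and for smooth $F,w,q,f_0$, define $\gamma\in\R^p$ by
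\[
\gamma_l=\frac{|B_{2m}|}{(2m)!}\int (f_0^{(m)})^T\Big\{\tfrac12M_lf_0^{(m)}-q\,(A_l/q)^{(m)}-(m-\tfrac12)\,C_l^0f_0^{(m+1)}\Big\}.
\]

\begin{theorem}\label{t4}
Assume (A1)--(A3) and $f_0\in H^\alpha$, where $1\le\alpha\le m$.
\begin{itemize}
\item[(a)] $\theta_n-\theta_0=O(k^{-\alpha})$.
\item[(b)] If $F,w,q$ are smooth, then $\theta_n-\theta_0=O(k^{\omega-2\alpha}+D_nk^{1-\alpha})$.
\item[(c)] If $f_0$ is smooth as well, then $\theta_n-\theta_0=k^{-2m}(\gamma+o(1))+O(D_nk^{1-m})$.
\end{itemize}
The bounds in (a) and (b) also hold for $\int A(P_nf_0-f_0)$, and they hold with $o$ in place of $O$ when $\alpha<m$.
\end{theorem}

\begin{corollary}\label{cor}
Assume (A1)--(A4), that $F,w,q$ are smooth, and that $D_n\lesssim n^{-1/2}$.
\begin{itemize}
\item[(a)] If $f_0\in H^\alpha$ with $1\le\alpha<m$, then \eqref{bvm} holds whenever $n^{1/(4\alpha-2\omega)}\lesssim k\ll n^{1/(2+\omega)}$. For every $f_0\in H^{5/4}$ it holds for some sequence $k_n$.
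\item[(b)] If $f_0$ is smooth, $\gamma\ne0$ and the hypotheses of Theorem \ref{t3} hold, then
\[
\eqref{bvm}\ \text{holds}\iff n^{1/(4m)}\ll k\ll n^{1/(2+\omega)} .
\]
\end{itemize}
\end{corollary}

\subsection*{Remark 3}
Bhaumik and Ghosal (2014) take $q=1$ and use the approximation $N(\mu_n,\sigma^2\Sigma_n)$, where $\mu_n=\Delta_n+\sqrt n\int A(P_nf_0-f_0)$ and $\Sigma_n=\Var(\Delta_n)/\sigma_0^2\to V$. Theorems \ref{t2} and \ref{t4}(a) therefore give their conclusion, under their design condition, for all $m\ge2$, $f_0\in H^m$ and $n^{1/(2m)}\ll k\ll n^{1/3}$. It also holds throughout Corollary \ref{cor}(a).

\subsection*{Remark 4}
In Corollary \ref{cor}, linear splines with $k\asymp n^{1/3}/\log n$ work for all $\alpha>5/4$ at once. For gradient systems they work for every $f_0\in H^1$. If $3/2\le\alpha<m$, the choice $k\asymp n^{1/(2\alpha+1)}$, which is optimal for estimating $f_0$, is also allowed. Thus the undersmoothing in \eqref{old} is unnecessary.

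\medskip
The next theorem shows that no method can lower the threshold $5/4$. Let $\mathcal F_\alpha$ be the set of $f_0\in H^\alpha$ that satisfy (A2) and at which the system is rotational. It is an open subset of $H^\alpha$.

\begin{theorem}\label{t5}
Assume (A1), that $F,w,q$ are smooth with $q>0$, that $D_n\lesssim n^{-1/2}$, and that the errors are normal. Let $1\le\alpha<5/4$ and $\epsilon_n=n^{-(4\alpha-2)/(4\alpha+1)}$, so that $\epsilon_n\gg n^{-1/2}$.
\begin{itemize}
\item[(a)] If $m\geq2$ and $k\asymp n^{2/(4\alpha+1)}$, then $\theta-\theta_0=O_P(\epsilon_n)$ for every $f_0\in\mathcal F_\alpha$.
\item[(b)] Let $\hat\theta_n$ be any estimators, possibly randomized, and let $\rho_n\ll\epsilon_n$. The set of $f_0\in\mathcal F_\alpha$ at which $\hat\theta_n-\psi(f_0)=O_P(\rho_n)$ is meagre in $H^\alpha$. In particular it contains no ball.
\end{itemize}
\end{theorem}

\subsection*{Remark 5}
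Bickel and Ritov (1988) found the threshold $2j+1/4$ for estimating $\int(g^{(j)})^2$. The signed area behaves like the case $j=1/2$, and our lower bound uses their method of random perturbations. Here the plug-in posterior attains the rate without a bias correction. Theorem \ref{t5} concerns the parameter $\psi(f_0)$ of a possibly misspecified model. It makes no claim about the submodel in which $f_0$ solves \eqref{ode}, where the two-step method is in general not efficient.

\section{Extension}

Our first extension allows the $\varepsilon_i$ to be i.i.d.\ vectors with mean zero and positive definite covariance matrix $\Sigma_0$. Consider posteriors whose draws have the form
\begin{equation}\label{gen}
f=K_nP_nY+L_nP_nZ .
\end{equation}
Here $K_n=I_d+O(k/n)$ is nonrandom, $(Y,L_n)$ is independent of $Z$, and $L_nL_n^T$ converges in probability to a positive definite matrix $\Sigma_*$. The prior of Section 2 with a fixed working covariance $\Sigma_*$ is of this type, with $K_n=(I_d+k\Sigma_*/n)^{-1}$ and $L_nL_n^T=K_n\Sigma_*$. Put $V(\Sigma)=\int A\Sigma A^T/q$.

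\begin{theorem}\label{t6}
Theorems \ref{t1} and \ref{t2} hold for \eqref{gen}, with $V(\Sigma_*)$ and $V(\Sigma_0)$ in place of $\sigma^2V$ and $\sigma_0^2V$. In particular, give the working covariance $\Sigma$ an inverse Wishart prior, and give the stacked coefficients the conditional prior $N(0,\Sigma\otimes nk^{-1}(X_n^TX_n)^{-1})$. Then \eqref{gen} holds with $\Sigma_*=\Sigma_0$.
\end{theorem}

Hence two moments suffice for correct coverage in the range of Corollary \ref{cor}(a), even when the covariance is unknown.

Our second extension returns to the setting of Section 2. It covers systems whose curl vanishes along the true curve but possibly not elsewhere.

\begin{theorem}\label{t7}
Assume (A1)--(A4) and that the system is not rotational at $f_0$.
\begin{itemize}
\item[(a)] If $F$ is $C^4$ and the errors have four moments, the conclusions of Theorems \ref{t1} and \ref{t2} hold whenever $k\ll n^{1/2}$.
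\item[(b)] Let $F$ be smooth, $f_0\in C^1$, the errors normal, $k\le n^{1-\epsilon}$ for some $\epsilon>0$, and $\kappa\ne0$. Then \eqref{bvm} holds if and only if $k\ll n^{1/2}$ and $\sqrt n(\theta_n-\theta_0)\to0$.
\end{itemize}
\end{theorem}

\subsection*{Remark 6}
Under these conditions the upper limit is therefore $n^{1/3}$ for rotational systems and $n^{1/2}$ for all others. We do not determine the exact upper limit for a non-rotational system with $\kappa=0$, nor the exact order of $\theta_n-\theta_0$ when $\gamma=0$. The sufficient conditions remain valid in both cases.

\section{Examples}

Take $w(t)=t(1-t)$, $x_i=(2i-1)/(2n)$, normal errors, $k\to\infty$ and $k\log k\ll n$. Then $q=1$ and $D_n=1/(2n)$.

\subsection*{Example 1}
Let $F(t,y,\theta)=\theta y$, $\Theta=[0,2]$ and $f_0(t)=e^t$. Then $J=\int we^{2t}$, $M_1=(2t^2-1)/J$, $A=M_1f_0$ and $\int Af_0=0$. Hence
\[
\kappa=-\frac{\sigma^2+\sigma_0^2}{6J},\qquad \gamma=-\frac{|B_{2m}|}{(2m)!\,J}\int\{4mt+2m(m-1)\}e^{2t}\,dt .
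\]
Neither vanishes, so \eqref{bvm} holds exactly when $n^{1/(4m)}\ll k\ll n^{1/2}$.

\subsection*{Example 2}
Let $F(t,y,\theta)=\theta(-y_2,y_1)^T$, $\Theta=[0,2]$ and $f_0(t)=(\cos t,\sin t)^T$. Then $J=1/6$, $A_1=-6w'f_0'$, $V=12$ and $(C_1^0)_{12}=12w$. The symmetric part of $M_1$ is $-12wI_2$, and $\gamma=-14m|B_{2m}|/(2m)!$. So \eqref{bvm} holds exactly when $n^{1/(4m)}\ll k\ll n^{1/3}$. The limit $n^{1/3}$ thus occurs already for a correctly specified linear system.

The Lotka--Volterra system is also rotational unless the prey population is identically zero, since $\partial_{\theta_2}F=(-y_1y_2,0)^T$.

\section{Proofs}

Put $\|g\|_*=\|g\|_2+k^{-1}\|g'\|_2$. We use the following standard properties of splines (Schumaker, 2007). For $s=\sum_j\beta_jN_j$ and $r\geq1$,
\begin{equation}\label{inv}
\|s\|_2^2\asymp|\beta|^2/k,\qquad\|s'\|_r\lesssim k\|s\|_r,\qquad\|s\|_\infty\lesssim k^{1/r}\|s\|_r .
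\end{equation}
For $g\in H^\alpha$,
\begin{equation}\label{app}
\inf_{s\in\mathbb S}\|g-s\|_2\lesssim k^{-\alpha}\ \ (0\le\alpha\le m),\qquad\inf_{s\in\mathbb S}\|g-s\|_*\lesssim k^{-\alpha}\ \ (1\le\alpha\le m).
\end{equation}
Fractional $\alpha$ follows by interpolation. For $\alpha<m$ both infima are $o(k^{-\alpha})$, because $H^m$ is dense in $H^\alpha$.

We also use two inequalities for a standard normal vector $Z$ (Bogachev, 1998). The Poincar\'e inequality states that $\Var\,g(Z)\le\E|\nabla g(Z)|^2$. Hypercontractivity states that $\E g(Z)^4\le9^r\{\E g(Z)^2\}^2$ for polynomials $g$ of degree at most $r$.

Let $\langle\cdot,\cdot\rangle_{Q_n}$ and $\langle\cdot,\cdot\rangle_Q$ be the inner products of $L_2(Q_n)$ and $L_2(Q)$. Let $P_Q$ be the orthogonal projection of $L_2(Q)$ on $\mathbb S$, and $\mathcal K(t,x)$ its kernel. The first lemma compares $P_n$ with $P_Q$.

\begin{lemma}\label{spl}
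Under (A3) the following hold.
\begin{itemize}
\item[(a)] $|\langle g,s\rangle_{Q_n}-\langle g,s\rangle_Q|\lesssim kD_n\|g\|_*\|s\|_2$ for $g\in H^1$ and $s\in\mathbb S$. Hence $\|s\|_{Q_n}=(1+o(1))\|s\|_Q$ uniformly on $\mathbb S$.
\item[(b)] $\|P_ny\|_2\lesssim n^{-1/2}|y|$, $\ \sup_t\sum_i\ell_i(t)^2\lesssim k/n$ and $\max_i\|\ell_i\|_2^2\lesssim k/n^2$.
\item[(c)] $\|P_Qg-g\|_*\lesssim\inf_{s\in\mathbb S}\|g-s\|_*$ and $\|P_ng-P_Qg\|_*\lesssim kD_n\|P_Qg-g\|_*$.
\item[(d)] $(n/k)\int g\sum_i\ell_i^2\to\int g/q$ for continuous $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Integration by parts bounds the difference by $D_n\|(gs)'\|_1$. Now use \eqref{inv}.

(b) The first bound follows from $\|P_ny\|_{Q_n}\le n^{-1/2}|y|$. With \eqref{inv} it gives $|\sum_iy_i\ell_i(t)|\lesssim(k/n)^{1/2}|y|$ for all $y$, which is the second. For the third, $\|\ell_i\|_{Q_n}^2=\ell_i(x_i)/n\lesssim k^{1/2}\|\ell_i\|_2/n$.

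(c) $P_Q$ fixes $\mathbb S$ and is bounded in $\|\cdot\|_*$ by \eqref{inv}. This proves the first bound. The spline $s=P_n(g-P_Qg)$ satisfies $\|s\|_{Q_n}^2=\langle g-P_Qg,s\rangle_{Q_n}$ and $\langle g-P_Qg,s\rangle_Q=0$, so (a) gives the second.

(d) Uniformly in $t$,
\[
n\sum_i\ell_i(t)^2=\sup_{s\in\mathbb S}s(t)^2/\|s\|_{Q_n}^2=(1+o(1))\mathcal K(t,t).
\]
Now $\mathcal K(t,t)$ is the sum of squares of any orthonormal basis of $\mathbb S$, so $\int\mathcal K(t,t)\,dQ=k+m-1$. An interval $E$ of length $|E|$ contains the supports of at least $k|E|-m-1$ B-splines, so $\int_E\mathcal K(t,t)\,dQ\ge k|E|-m-1$. Hence $k^{-1}\mathcal K(t,t)\,dQ$ converges weakly to Lebesgue measure.
\end{proof}

The next lemma describes smoothed noise. Parts (b) and (c) give the exact order of its signed area.

\begin{lemma}\label{noise}
Assume (A3). Let $\xi_i$ be i.i.d.\ vectors with mean zero and finite variance, and let $\zeta=P_n\xi$. The functions $g,c,C,M$ below are nonrandom.
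\begin{itemize}
\item[(a)] $\E|\int g\zeta|^2\lesssim\|g\|_2^2/n$. If $\E|\xi_1|^r<\infty$ with $r\ge2$, then $\sup_t\E|\zeta(t)|^r\lesssim(k/n)^{r/2}$ and $\E\|\zeta\|_\infty^r\lesssim k(k/n)^{r/2}$. For normal $\xi_i$, $\|\zeta\|_\infty^2=O_P(k\log k/n)$.
\item[(b)] For any two coordinates, $\E\{\int c\,(\zeta_a\zeta_b'-\zeta_b\zeta_a')\}^2\lesssim\|c\|_\infty^2k^3/n^2$.
\item[(c)] If the $\xi_i$ are standard normal and $C\not\equiv0$ is a continuous antisymmetric matrix function, then $\Var\int\zeta^TC\zeta'\gtrsim k^3/n^2$.
\item[(d)] For a continuous matrix function $M$, $(n/k)\int\zeta^TM\zeta\to\int\tr(M\,\Var\,\xi_1)/q$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{spl}(b), the linear form $y\mapsto\int gP_ny$ has norm $O(n^{-1/2}\|g\|_2)$. The Marcinkiewicz--Zygmund and Minkowski inequalities give $\E|\zeta(t)|^r\lesssim(\sum_i\ell_i(t)^2)^{r/2}$, and \eqref{inv} then bounds the supremum. In the normal case, each coordinate of $\zeta$ is bounded by the largest absolute value of its $k+m-1$ B-spline coefficients. These are normal with variance $O(k/n)$.

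(b) The integral equals $\sum_{i,j}\Omega_{ij}(\xi_{ia}\xi_{jb}-\xi_{ib}\xi_{ja})$, where $\Omega_{ij}=\int c\,\ell_i\ell_j'$. The terms with $i=j$ vanish. The others are centered, and are uncorrelated for different unordered pairs. So the second moment is $O(|\Omega|^2)$. The matrix $\Omega$ has rank at most $k+m-1$. Its operator norm is $O(\|c\|_\infty k/n)$ by Lemma \ref{spl}(b) and \eqref{inv}. This proves the bound.

(c) The B-spline coefficients of $\zeta$ form a normal vector whose covariance matrix has all eigenvalues of order $k/n$. The integral is a quadratic form in this vector. Its symmetric matrix has entries
\[
\tfrac12\int C_{ab}\,(N_iN_j'-N_i'N_j).
\]
The variance is therefore at least a constant times $(k/n)^2$ times the sum of the squared entries. Choose $a,b$ and an interior interval on which $C_{ab}$ exceeds a positive constant. For $j=i+m-1$ the supports of $N_i$ and $N_j$ share one knot interval, on which $N_i$ decreases and $N_j$ increases. There $N_iN_j'-N_i'N_j$ is nonnegative, and its integral is a positive number depending only on $m$. Hence at least a constant multiple of $k$ entries are bounded away from zero.

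(d) Write the integral as $\sum_{i,j}\xi_i^T(\int M\ell_i\ell_j)\xi_j$. As in (b), the sum over $i\ne j$ has second moment $O(k/n^2)$. The diagonal weights $(n/k)\int M\ell_i^2$ are uniformly $O(1/n)$. By truncation of the integrable matrices $\xi_i\xi_i^T$, the weighted diagonal sum differs from its mean by $o_P(1)$. Lemma \ref{spl}(d) gives the limit of the mean.
\end{proof}

We now expand the estimating function.

\begin{lemma}\label{calc}
Let $\I$ have the form \eqref{form} with $C^1$ coefficients, and let $g,h\in H^1$. The derivative of $\I$ at $g$ in the direction $h$ is $\int h^T\nabla\I(g)$, where $\nabla\I(g)=e(t,g)+C(t,g)g'$. Moreover
\begin{equation}\label{exp}
\I(g+h)=\I(g)+\int h^T\nabla\I(g)+T_1+T_2,
\end{equation}
where
\[
T_1=\int_0^1\!\!\int h^T\big[e(t,y)+C(t,y)g'\big]_{y=g}^{y=g+sh}\,dt\,ds,\qquad T_2=\int_0^1s\int h^TC(t,g+sh)h'\,dt\,ds .
\]
Under (A1), for $\I=U_l(\cdot,\eta)$ with $\eta$ near $\theta_0$, and for uniformly bounded $g$ and $h$,
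\begin{equation}\label{rem}
|T_1|\lesssim\int|h|^2(1+\omega|g'|),\qquad\Big|T_2-\tfrac12\int h^TC(t,g)h'\Big|\lesssim\int|h|^2|h'|,
\end{equation}
and $T_2=0$ if $\omega=0$.
\end{lemma}

\begin{proof}
Differentiation under the integral gives
\[
\int\Big\{h^T\partial_yG_0+\sum_{a,b}h_a\frac{\partial G_b}{\partial y_a}g_b'+G^Th'\Big\}.
\]
Integrating the last term by parts gives the formula for $\nabla\I$, since $G$ vanishes at $t=0,1$. Integrating this derivative along $g+sh$ gives \eqref{exp}. Finally, $e_l$ and $C_l$ are locally Lipschitz in $y$, and $C_l=0$ for gradient systems.
\end{proof}

We write $\nabla U$ for the matrix with rows $(\nabla U_l)^T$. It is a continuous function of $(g,\eta)\in H^1\times\Theta$ with values in $L_2$, it is bounded on bounded sets, and $\nabla U(f_0,\theta_0)=A$. The last lemma passes from $U$ to $\psi$. Fix a closed ball $\Theta_0$ about $\theta_0$ in the interior of $\Theta$, and put
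\[
\delta(g)=\|g-f_0\|_2\,(1+\omega\|g'-f_0'\|_2).
\]

\begin{lemma}\label{map}
Assume (A1) and (A2), and let $g\in H^1$ satisfy $\|g-f_0\|_\infty<1$.
\begin{itemize}
\item[(a)] $\sup_{\eta\in\Theta_0}|\partial_\eta U(g,\eta)-\partial_\eta U(f_0,\eta)|\lesssim\delta(g)$. If $\psi(g)\in\Theta_0$, then $|U(g,\theta_0)|\lesssim(1+\delta(g))|\psi(g)-\theta_0|$.
\item[(b)] For small $\delta(g)$ the minimizer of $R_g$ is unique. As $\delta(g)\to0$ and $\eta\to\theta_0$, we have $\psi(g)\to\theta_0$ and $\psi(g)-\eta=(I_p+o(1))U(g,\eta)$.
\item[(c)] For small $\delta(g)$, $\psi$ is continuously differentiable near $g$ on finite-dimensional affine subspaces, with derivative $h\mapsto\int\nabla\psi(g)h$. As $\delta(g)+\|g-f_0\|_\infty\to0$,
\[
\|\nabla\psi(g)-A\|_2\lesssim o(1)+\max_l\|C_l(\cdot,g,\psi(g))(g'-f_0')\|_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The difference $R_g^2(\eta)-R_g^2(\theta_0)$ for $\eta\in\Theta$, and the entries of $\partial_\eta U(g,\eta)$ for $\eta\in\Theta_0$, have the form \eqref{form}. Their curls vanish if $\omega=0$. By Lemma \ref{calc} they differ from their values at $f_0$ by $O(\delta(g))$, uniformly in $\eta$. If $\eta$ and $\psi(g)$ lie in $\Theta_0$, then $U(g,\psi(g))=0$ and so
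\[
U(g,\eta)=-\Big\{\int_0^1\partial_\eta U(g,\eta+s(\psi(g)-\eta))\,ds\Big\}(\psi(g)-\eta).
\]
This proves (a). As $\delta(g)\to0$, uniform convergence on the compact set $\Theta$ forces all minimizers to approach $\theta_0$. Since $\partial_\eta U(f_0,\theta_0)=-I_p$ and $J$ is positive definite, $R_g^2$ is eventually strictly convex on a fixed ball about $\theta_0$. This and the last display prove (b). The implicit function theorem gives $\nabla\psi(g)=-(\partial_\eta U)^{-1}\nabla U$, evaluated at $(g,\psi(g))$. Writing $\nabla U_l=(e_l+C_lf_0')+C_l(g'-f_0')$ proves (c).
\end{proof}

We prove Theorems \ref{t1} and \ref{t2} directly in the more general setting of \eqref{gen}. Write
\[
f=g_n+h,\qquad g_n=K_nP_nf_0,\qquad h=u+v,\qquad u=K_nP_n\varepsilon,\qquad v=L_nP_nZ .
\]
By Lemmas \ref{spl} and \ref{noise} and by \eqref{inv}, $P_nf_0$ and $g_n$ tend to $f_0$ in $H^1$, $\|P_nf_0-f_0\|_2=o(1/k)$, and
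\begin{equation}\label{size}
\|h\|_2=O_P(\sqrt{k/n}),\qquad\|h\|_\infty=O_P(k/\sqrt n),\qquad\|h'\|_2=O_P(\sqrt{k^3/n}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume at first only that $k\ll n^{1/2}$. Then $\|f-f_0\|_\infty$ and $\delta(f)$ are $o_P(1)$. Lemma \ref{map}(b) gives $\theta_n\to\theta_0$ and
\begin{equation}\label{toU}
\theta-\theta_n=(I_p+o_P(1))\,U(f,\theta_n).
\end{equation}
Apply \eqref{exp} to $U_l(\cdot,\theta_n)$ at $g_n$. Since $U(P_nf_0,\theta_n)=0$, the constant term is $O(k/n)$. The function $\nabla U(g_n,\theta_n)$ is nonrandom and tends to $A$ in $L_2$. By Lemma \ref{noise}(a), the linear term is therefore $\int A_l^Th+o_P(n^{-1/2})$. The same lemma and \eqref{rem} give $T_1=O_P(k/n)$.

Next, $h=(K_n,L_n)\zeta$, where $\zeta=P_n\xi$ and $\xi_i$ stacks $\varepsilon_i$ and $Z_i$. By antisymmetry, $\int h^TC_l(t,g_n,\theta_n)h'$ is a finite linear combination of the integrals in Lemma \ref{noise}(b), with $O_P(1)$ coefficients. Also $\int|h|^2|h'|\le\|h\|_\infty\|h\|_2\|h'\|_2$. Altogether,
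\begin{equation}\label{key}
U(f,\theta_n)=\int Ah+o_P(n^{-1/2})+\omega\,O_P\Big(\frac{k^{3/2}}n+\|h\|_\infty\frac{k^2}n\Big).
\end{equation}
By \eqref{size}, $\sqrt n$ times the last term is $\omega\,O_P(\sqrt{k^3/n}+k^3/n)$. This is $o_P(1)$ if $k^{2+\omega}\ll n$. Since $\int Ah=O_P(n^{-1/2})$ and $\|g_n-P_nf_0\|_2=O(k/n)$, the theorem follows.
\end{proof}

The next proof conditions on all but $p$ Gaussian directions. This is a simple case of the stratification method of Davydov, Lifshits and Smorodina (1998).

\begin{proof}[Proof of Theorem \ref{t2}]
Let $A_n$ be the matrix of splines defined entrywise by $\langle A_n,s\rangle_{Q_n}=\int As$ for all $s\in\mathbb S$. Then
\[
\langle A_n-P_Q(A/q),s\rangle_{Q_n}=\langle P_Q(A/q),s\rangle_Q-\langle P_Q(A/q),s\rangle_{Q_n}=O(kD_n\|s\|_2).
\]
Hence $A_n\to A/q$ in $L_2$. Moreover,
\[
\int AP_ny=\frac1n\sum_iA_n(x_i)y_i,\qquad\frac1n\sum_iA_n(x_i)\Sigma A_n(x_i)^T=\int A\Sigma A_n^T\to V(\Sigma).
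\]
Since $\|A_n\|_\infty\lesssim\sqrt k\ll\sqrt n$, Lindeberg's theorem gives the limit law of $\Delta_n$. Given $(Y,L_n)$, the vector $W=\sqrt n\int Av$ is $N(0,V_n)$, where $V_n=\int AL_nL_n^TA_n^T\to V(\Sigma_*)$ in probability, and
\begin{equation}\label{cov}
\E\{v(t)W^T\mid Y,L_n\}=n^{-1/2}L_nL_n^TA_n(t)^T .
\end{equation}
So far we have used no upper bound on $k$ beyond (A3).

Work on the event that $V_n$ is invertible, whose probability tends to one, and put $\chi=L_nL_n^TA_n^TV_n^{-1}$. Then $\int A\chi=I_p$ and $\|\chi\|_2=O_P(1)$. By \eqref{cov}, $v-n^{-1/2}\chi W$ is conditionally independent of $W$. Let $\mathcal G$ be generated by $Y$, $L_n$ and $v-n^{-1/2}\chi W$. For $z\in\R^p$ define
\[
f_z=f+n^{-1/2}\chi\,(z-W),\qquad S(z)=\sqrt n\{\psi(f_z)-\theta_n\}-\Delta_n .
\]
The map $S$ is $\mathcal G$-measurable, $W$ is $N(0,V_n)$ given $\mathcal G$, and $S(W)=\sqrt n(\theta-\theta_n)-\Delta_n$.

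Fix $R>0$. By \eqref{inv} and \eqref{size}, $\|f_z-f_0\|_\infty+\omega\|f_z'-f_0'\|_2=o_P(1)$ uniformly in $|z|\le R$. Lemma \ref{map}(c) gives
\begin{equation}\label{der}
\sup_{|z|\le R}|\partial_zS(z)-I_p|=\sup_{|z|\le R}\Big|\int\{\nabla\psi(f_z)-A\}\chi\Big|=o_P(1).
\end{equation}
Theorem \ref{t1} says that $S(W)=W+o_P(1)$. As $W$ is tight and $R$ is arbitrary, we also have $\sup_{|z|\le R}|S(z)-z|=o_P(1)$.

Let $\varphi_n$ and $\varphi$ be the densities of $N(0,V_n)$ and $N(0,V(\Sigma_*))$. When the supremum in \eqref{der} is below one, $S$ is injective on the ball. A change of variables then gives, for every Borel set $E$,
\[
\Pr(S(W)\in E\mid\mathcal G)-\int_E\varphi\le\Pr(|W|>R\mid\mathcal G)+\int_{|z|\le R}\Big|\varphi_n(z)-\varphi(S(z))\,|\det\partial_zS(z)|\Big|\,dz .
\]
The right side does not involve $E$, so it bounds the total variation distance. Its last term is $o_P(1)$. Letting $R\to\infty$ shows that the conditional law of $S(W)$ given $\mathcal G$ tends to $N(0,V(\Sigma_*))$ in total variation, in probability and hence in mean. By convexity of the distance, the same is true given $Y$.
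\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $k^{2+\omega}\ll n$, Theorem \ref{t2} shows that \eqref{bvm} is equivalent to $\sqrt n(\theta_n-\theta_0)\to0$. It remains to rule out that \eqref{bvm} holds along a subsequence on which $k^{2+\omega}/n\to\lambda\in(0,\infty]$. Suppose that it does. Then $\theta-\theta_0=O_P(n^{-1/2})$.

\emph{Rotational systems.} Fix $l$ with $C^0:=C_l^0\not\equiv0$, and put
\[
\Lambda(h)=\int A_l^Th+\tfrac12\int h^TC^0h' .
\]
We first show that $\Lambda$ accounts for the posterior fluctuations of $U_l(f,\theta_0)$. Multiply the coefficients of $U_l(\cdot,\theta_0)$ by a smooth compactly supported function of $y$ that equals one for $|y|\le\|f_0\|_\infty+1$. The resulting functional $\tilde U$ agrees with $U_l(\cdot,\theta_0)$ at $f$ with probability tending to one. Its coefficients $\tilde e$ and $\tilde C$ are bounded and Lipschitz in $y$. The gradient of $\Xi(h)=\tilde U(g_n+h)-\Lambda(h)$ is
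\[
\nabla\Xi=\tilde e(t,f)-\tilde e(t,f_0)+\tilde C(t,f)(g_n'-f_0')+\{\tilde C(t,f)-C^0\}(f_0'+h')-\tfrac12(C^0)'h .
\]
With $\tau=\min(1,\|f-f_0\|_\infty)$, this gives
\[
\|\nabla\Xi\|_2\lesssim\tau(1+\|u'\|_2+\|v'\|_2)+\|g_n'-f_0'\|_2+\|(C^0)'h\|_2 .
\]
Here $\E(\tau^4|Y)=o_P(1)$, $\|u'\|_2^2=O_P(k^3/n)$ and $\E\|v'\|_2^4\lesssim(k^3/n)^2$. Also $\E\|(C^0)'h\|_2^2\lesssim k/n$, because $(C^0)'\in L_2$. Since $k^3\gtrsim n$, we get $\E(\|\nabla\Xi\|_2^2|Y)=o_P(k^3/n)$. By Lemma \ref{spl}(b), the gradient of $\Xi$ with respect to $Z$ has norm $O(n^{-1/2}\|\nabla\Xi\|_2)$. The Poincar\'e inequality yields $\Var(\Xi|Y)=o_P(k^3/n^2)$. Thus, for a second conditionally independent draw $f^*=g_n+h^*$,
\begin{equation}\label{two}
U_l(f,\theta_0)-U_l(f^*,\theta_0)=\Lambda(h)-\Lambda(h^*)+o_P(k^{3/2}/n).
\end{equation}

Next we bound $s_n^2=\Var(\Lambda(h)|Y)$ from below. With $\Phi(u,v)=\frac12\int(u^TC^0v'+v^TC^0u')$,
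\[
\Lambda(h)=\Lambda(u)+\int A_l^Tv+\Phi(u,v)+\tfrac12\Phi(v,v).
\]
Given $Y$, the last term is uncorrelated with the two terms linear in $v$. Its variance is at least a constant times $k^3/n^2$, by Lemma \ref{noise}(c). By \eqref{cov}, the covariance of the two linear terms is $\sigma^2c_nn^{-1}\Phi(u,A_{n,l})$, where $A_{n,l}^T$ is row $l$ of $A_n$. This is a linear form in $\varepsilon$ of norm $O(kn^{-3/2})$, by \eqref{inv} and Lemma \ref{spl}(b). It is therefore $o_P(k^3/n^2)$. Finally, $n\Var\int A_l^Tv\to\sigma^2V_{ll}$. So for some $c>0$, with probability tending to one,
\begin{equation}\label{low}
ns_n^2\ge\sigma^2V_{ll}+ck^3/n .
\end{equation}
The variable $X=\{\Lambda(h)-\Lambda(h^*)\}/(\sqrt2s_n)$ has $\E X^2=1$. Hypercontractivity, applied given $Y$, shows that $\E X^4\le81$. Hence $X^2$ is uniformly integrable. Note also that $\delta(f)=O_P(k^2/n)$, by \eqref{size} and $k^3\gtrsim n$.

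If $\lambda=\infty$, Lemma \ref{map}(a) gives
\[
U(f,\theta_0)=O_P\{n^{-1/2}(1+k^2/n)\}=o_P(k^{3/2}/n).
\]
By \eqref{two} and \eqref{low}, $X=o_P(1)$, and so $\E X^2\to0$.

If $\lambda<\infty$, Lemma \ref{map}(b), \eqref{two} and \eqref{bvm} show that $\sqrt n\{\Lambda(h)-\Lambda(h^*)\}$ tends in law to $N(0,2\sigma^2V_{ll})$. By \eqref{low} and uniform integrability,
\[
\limsup\E X^2\le\frac{\sigma^2V_{ll}}{\sigma^2V_{ll}+c\lambda}<1 .
\]
Both cases contradict $\E X^2=1$.

\emph{Gradient systems.} Now $k\gtrsim n^{1/2}$. For later use, until the last line we use only that the $M_l$ are continuous, which holds for gradient systems and also whenever $f_0\in C^1$. With probability tending to one, $U(f,\theta)=0$. Expand this by \eqref{exp} at $g_n$, and write $T_2(\eta)$ for the vector of the terms $T_2$ belonging to $U(\cdot,\eta)$.

Since $1/k\lesssim k/n$, we have $g_n-f_0=-\sigma^2(k/n)f_0+o(k/n)$ in $L_2$. By Lemmas \ref{calc} and \ref{map}(a),
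\[
U(g_n,\theta)=-\sigma^2\frac kn\int Af_0-(\theta-\theta_0)+o_P(k/n).
\]
Since $\|\nabla U(g_n,\theta)-\nabla U(g_n,\theta_0)\|_2\lesssim|\theta-\theta_0|$, the linear term is $\int Ah+o_P(n^{-1/2})$. Uniform consistency gives
\[
\Big|T_1-\tfrac12\int h^TM_lh\Big|\lesssim o_P(1)\int|h|^2(1+|f_0'|)+\int|h|^2|g_n'-f_0'|=o_P(k/n).
\]
In $\int h^TM_lh$ we may replace $h$ by $P_n(\varepsilon+\sigma Z)$, at a cost $o_P(k/n)$. Lemma \ref{noise}(d) now yields
\begin{equation}\label{mean}
\kappa+\frac nkT_2(\theta)=\frac{\sqrt n}k\big[\{\sqrt n(\theta-\theta_0)-\Delta_n\}-W\big]+o_P(1).
\end{equation}
Each of the two terms in square brackets has a centered normal limit, and $\sqrt n/k$ is bounded. So the left side is tight, and all its subsequential limit laws have mean zero. For a gradient system $T_2=0$, which forces $\kappa=0$, a contradiction.
\end{proof}

That the linear bias of a series estimator is a product of two approximation errors is a known principle; see Newey (1994). The leading Bernoulli polynomial in the spline error is due to Barrow and Smith (1978). The signed area requires the next term as well.

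\begin{proof}[Proof of Theorem \ref{t4}]
Put $\varrho=P_Qf_0-f_0$. Then $\|\varrho\|_*\lesssim k^{-\alpha}$, and $\|\varrho\|_*\ll k^{-\alpha}$ if $\alpha<m$. Lemmas \ref{spl}(c), \ref{calc} and \ref{map}(b) give
\[
\theta_n-\theta_0=(I_p+o(1))\{U(f_0+\varrho,\theta_0)+O(kD_n\|\varrho\|_*)\}.
\]
Similarly, $\int A(P_nf_0-f_0)=\int A\varrho+O(kD_n\|\varrho\|_*)$. Since $\nabla U$ is bounded on bounded sets, $U(f_0+\varrho,\theta_0)=O(\|\varrho\|_2)$. This proves (a).

For (b) and (c), apply \eqref{exp} with $g=f_0$ and $h=\varrho$. By orthogonality,
\begin{equation}\label{orth}
\int A\varrho=\int\{A/q-P_Q(A/q)\}\varrho\,dQ .
\end{equation}
For $\alpha\ge1$, composition with a smooth function preserves $H^\alpha$, and multiplication by an element of $H^\alpha$ preserves $H^{\alpha-1}$ (Runst and Sickel, 1996). Thus $A/q\in H^{\alpha-\omega}$, and \eqref{orth} is $O(k^{\omega-\alpha}\|\varrho\|_2)$. Also $|T_1|+|T_2|\lesssim k^\omega\|\varrho\|_*^2$, because $\|\varrho\|_\infty^2\le\|\varrho\|_2^2+2\|\varrho\|_2\|\varrho'\|_2$. This proves (b).

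We turn to (c). The entries of the inverse of a positive definite band matrix decay geometrically away from the diagonal, at a rate determined by the bandwidth and the condition number (Demko, Moss and Smith, 1984). Applied to the Gram matrix of the B-splines, this gives
\[
|\mathcal K(t,x)|+k^{-1}|\partial_t\mathcal K(t,x)|\lesssim ke^{-ck|t-x|}
\]
for some $c>0$. So for $j\in\{m,m+1\}$ and $\nu\in\{0,1\}$ the functions
\[
\pi_{j,\nu}(t)=k^{j-\nu}\int_0^1\partial_t^\nu\mathcal K(t,x)\frac{(x-t)^j}{j!}\,dQ(x)
\]
are uniformly bounded. Since $P_Q$ reproduces polynomials of degree below $m$, Taylor's formula at $t$ gives, for smooth $g$ and uniformly off the knots,
\begin{equation}\label{tay}
(P_Qg-g)^{(\nu)}=k^{\nu-m}\{g^{(m)}\pi_{m,\nu}+k^{-1}g^{(m+1)}\pi_{m+1,\nu}+O(k^{-2})\}.
\end{equation}

Let $p_j$ be the $1$-periodic extension of the $j$th Bernoulli polynomial divided by $j!$. Then $p_j'=p_{j-1}$ off the integers, and
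\[
\int p_m^2=-\int p_{m-1}p_{m+1}=b_m:=|B_{2m}|/(2m)! .
\]
Fix an irrational $t\in(0,1)$ and set
\[
r_m(x)=p_m(kx),\qquad r_{m+1}(x)=k(x-t)p_m(kx)-mp_{m+1}(kx).
\]
The function $k^j(x-t)^j/j!-r_j(x)$ is $C^{m-2}$ and its $m$th derivative vanishes between knots, so it belongs to $\mathbb S$. Hence $\pi_{j,\nu}(t)=k^{-\nu}(P_Qr_j-r_j)^{(\nu)}(t)$.

The functions $k^mr_m$ and $k^mr_{m+1}$ are the $m$th derivatives of $p_{2m}(kx)$ and $k(x-t)p_{2m}(kx)-2mp_{2m+1}(kx)$. On the knots these agree with affine functions. The integral of an $m$th derivative against a B-spline with simple knots is a multiple of the $m$th difference at those knots. Thus $\int_0^1r_jN_i\,dx=0$, except for the $2(m-1)$ boundary B-splines, whose contribution at $t$ is exponentially small. Replacing $q(x)$ by $q(t)$ in $k^{-\nu}\int_0^1\partial_t^\nu\mathcal K(t,x)r_j(x)q(x)\,dx$ costs $O(1/k)$. Therefore $k^{-\nu}(P_Qr_j)^{(\nu)}(t)\to0$. For almost every $t$ we conclude that
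\[
(\pi_{m,0},\ \pi_{m,1},\ \pi_{m+1,0},\ \pi_{m+1,1})(t)=(-p_m,\ -p_{m-1},\ mp_{m+1},\ (m-1)p_m)(kt)+o(1).
\]

Insert \eqref{tay} into the three terms of \eqref{exp}. Dominated convergence and averaging over periods give
\[
k^{2m}\int A_l^T\varrho\to-b_m\int q\,(f_0^{(m)})^T(A_l/q)^{(m)},\qquad k^{2m}T_1\to\frac{b_m}2\int(f_0^{(m)})^TM_lf_0^{(m)} .
\]
In the area, antisymmetry removes the leading term:
\[
k^{2m}\varrho^TC_l^0\varrho'=(f_0^{(m)})^TC_l^0f_0^{(m+1)}\,(\pi_{m,0}\pi_{m+1,1}-\pi_{m+1,0}\pi_{m,1})+O(1/k).
\]
The last bracket averages to $-(2m-1)b_m$. Finally, $\int|\varrho|^2|\varrho'|\lesssim k^{1-3m}\ll k^{-2m}$. The three limits add up to $\gamma_l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim in (a) follows from Theorem \ref{t2} and the $o$-form of Theorem \ref{t4}(b). If $f_0\in H^{5/4}$, that form gives $\sqrt n(\theta_n-\theta_0)\to0$ for $k=\lceil an^{1/3}\rceil$ and every fixed $a>0$. This persists when $a=a_n\to0$ slowly enough, and Theorem \ref{t2} then applies. In (b), $\sqrt n(\theta_n-\theta_0)=\sqrt nk^{-2m}(\gamma+o(1))+o(1)$, and Theorem \ref{t3} applies.
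\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
(a) Here $k\lesssim n^{2/5}$, so (A3) holds, and $\|h\|_\infty k^{1/2}=o_P(1)$ by Lemma \ref{noise}(a). By \eqref{toU}, \eqref{key} and Theorem \ref{t4}(b),
\[
\theta-\theta_0=O_P(n^{-1/2}+k^{3/2}/n+k^{1-2\alpha})=O_P(\epsilon_n).
\]

(b) By Lemma \ref{map}, $\mathcal F_\alpha$ is open and $\psi$ is continuous on it. The set in question is contained in the union, over positive integers $L$, of
\[
\mathcal E_L=\{g\in\mathcal F_\alpha:\ \Pr\nolimits_g(|\hat\theta_n-\psi(g)|>L\rho_n)\le1/4\ \text{ for all }n\ge L\}.
\]
For fixed $n$, the law $\Pr_g$ of the data is continuous in $g$ in total variation. By Fatou's lemma, $\mathcal E_L$ is closed in $\mathcal F_\alpha$. It suffices to show that it has no interior point.

Suppose that $f_0$ is one. Choose $l,a,b$ and an interval $E$ on which $(C_l^0)_{ab}>0$. Take a smooth $\phi:\R\to\R^d$ with compact support in $(0,1)$, with only coordinates $a$ and $b$ nonzero, and with $\int(\phi_a\phi_b'-\phi_b\phi_a')=1$. Let $j=\lceil n^{2/(4\alpha+1)}\rceil$ and $\tau>0$. For the cells $[i/j,(i+1)/j]$ contained in $E$ put
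\[
h_i(t)=\tau j^{-\alpha}\phi(jt-i),\qquad\bar h=\sum_i\varsigma_ih_i,
\]
where the $\varsigma_i$ are independent symmetric signs. Interpolation between $H^1$ and $H^2$ gives $\|\bar h\|_{H^\alpha}\lesssim\tau$. So for small $\tau$, every $f_0+\bar h$ lies in $\mathcal E_L$.

Apply \eqref{exp} at $f_0$. The linear term has second moment at most $\|A_l\|_2^2\max_i\|h_i\|_2^2\lesssim j^{-2\alpha-1}$, which is $o(j^{2-4\alpha})$. The remainders in \eqref{rem} are $O(j^{-2\alpha}+j^{1-3\alpha})$. The area does not depend on the signs:
\[
\int\bar h^TC_l^0\bar h'=\tau^2j^{1-2\alpha}\Big\{\int_E(C_l^0)_{ab}+o(1)\Big\}.
\]
Since $\delta(f_0+\bar h)\to0$ and $j^{1-2\alpha}\asymp\epsilon_n\gg\rho_n$, Lemma \ref{map}(b) shows that $|\psi(f_0+\bar h)-\psi(f_0)|>2L\rho_n$ with probability tending to one. Let $\overline{\Pr}$ be the average of $\Pr_{f_0+\bar h}$ over the signs. The event $\{|\hat\theta_n-\psi(f_0)|\le L\rho_n\}$ has probability at least $3/4$ under $\Pr_{f_0}$, and at most $1/4+o(1)$ under $\overline{\Pr}$.

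On the other hand, each cell contains $O(n/j)$ design points, so $a_i:=n\|h_i\|_{Q_n}^2/\sigma_0^2\lesssim\tau^2nj^{-2\alpha-1}$. The $h_i$ have disjoint supports. The chi-square divergence therefore satisfies
\[
1+\chi^2(\overline{\Pr},\Pr\nolimits_{f_0})=\prod_i\cosh a_i\le\exp\Big(\tfrac12\sum_ia_i^2\Big)\le e^{c\tau^4},
\]
with $c$ independent of $n$ and $\tau$. For small $\tau$ the two laws are within $1/4$ in total variation, a contradiction. The last assertion of the theorem is Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
The first assertion was proved above. For the inverse Wishart prior, conjugacy gives \eqref{gen} with $K_n=(1+k/n)^{-1}I_d$ and $L_n=(1+k/n)^{-1/2}\Sigma^{1/2}$. The posterior of $\Sigma$ is inverse Wishart with $n+O(1)$ degrees of freedom. Its scale matrix is the prior scale plus
\[
\sum_iY_iY_i^T-(1+k/n)^{-1}\sum_i(P_nY)(x_i)(P_nY)(x_i)^T .
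\]
After division by $n$, the first sum tends in probability to $\int f_0f_0^TdQ+\Sigma_0$, by the law of large numbers. The second tends to $\int f_0f_0^TdQ$, by Lemmas \ref{spl} and \ref{noise}(a). Hence $\Sigma\to\Sigma_0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t7}]
(a) The condition $k^3\ll n$ was used only to bound $T_2$ and to prove \eqref{der}. We redo these two steps. Since all $C_l^0$ vanish,
\begin{equation}\label{small}
|C_l(t,y,\eta)|\lesssim|y-f_0(t)|+|\eta-\theta_0|
\end{equation}
for bounded $y$ and $\eta\in\Theta_0$. We have $\|g_n-f_0\|_2\lesssim1/k$, hence $\|g_n-f_0\|_\infty\lesssim k^{-1/2}$, and $|\theta_n-\theta_0|\lesssim1/k$. Taylor's formula gives
\[
T_2=\tfrac12\int h^TC_lh'+\tfrac13\sum_j\int h_j\,h^T(\partial_{y_j}C_l)h'+O(\|h\|_4^3\|h'\|_4),
\]
where $C_l$ and its derivatives are evaluated at $(t,g_n,\theta_n)$. The first term is $O_P(k/n)$ by \eqref{small} and Lemma \ref{noise}(b). The last is $O_P(k^3/n^2)$.

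The middle term is a sum of integrals $\int c\,h_jh_ah_b'$ with $a\ne b$ and bounded nonrandom $c$. The coordinates of $h$ are independent, so one of $h_a$ and $h_b'$ is independent of the other two factors. Conditioning on those two factors, and using Lemma \ref{spl}(b) and \eqref{inv}, bounds the second moment by a constant times $n^{-1}k^2\E\|h\|_4^4\lesssim k^4/n^3$. Thus $T_2=o_P(n^{-1/2})$, and the conclusion of Theorem \ref{t1} follows.

For \eqref{der}, put $h_z=f_z-g_n$. Uniformly in $|z|\le R$, we have $\|h_z\|_4=O_P(\sqrt{k/n})$, $\|h_z\|_\infty+\delta(f_z)=o_P(1)$ and $\|f_z'-f_0'\|_2=o_P(k^{1/2})$. Lemma \ref{map}(c) first gives $\|\nabla\psi(f_z)\|_2=o_P(k^{1/2})$. Hence $\psi(f_z)-\theta=o_P(\sqrt{k/n})$, and so $\psi(f_z)-\theta_0=O_P(k^{-1/2})$. Now \eqref{small} bounds $\|C_l(\cdot,f_z,\psi(f_z))(f_z'-f_0')\|_2$ by a constant times
\[
O_P(k^{-1/2})\|f_z'-f_0'\|_2+\|h_z\|_\infty\|g_n'-f_0'\|_2+\|h_z\|_4\|h_z'\|_4=o_P(1).
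\]
A second application of Lemma \ref{map}(c) gives \eqref{der}.

(b) By (a), it suffices to exclude \eqref{bvm} along a subsequence with $k\gtrsim n^{1/2}$. Suppose that it holds. By Lemma \ref{noise}(a), $\|h\|_\infty=O_P(n^{-\epsilon/3})$ and every moment of $\|h\|_\infty$ is bounded. So \eqref{mean} applies.

In $T_2(\eta)$, replace $C_l(t,g_n+sh,\eta)$ by its Taylor polynomial of degree $r$ in $sh$, and call the result $\tilde T(\eta)$. Uniformly on $\Theta_0$, the error is $O_P(\|h\|_\infty^{r+1}k^2/n)$. This is $o_P(k/n)$ for a large fixed $r$. Each entry of $\tilde T$ and of its derivatives in $\eta$ has the form $\int h^T\mathcal P(t,h)h'$, where $\mathcal P$ is an antisymmetric matrix polynomial in $h$ with bounded coefficients.

Such an integral has mean zero. Indeed, the coordinates of $h$ are i.i.d.\ centered Gaussian processes, so $\E\{h'(t)|h(t)\}$ is a scalar multiple of $h(t)$. Its derivative in a spline direction $s$ is $O\{(1+\|h\|_\infty)^rk\|h\|_2\|s\|_2\}$. By the Poincar\'e inequality its variance is $O(k^3/n^2)$. It is also $O_P(k^2/n)$ uniformly on $\Theta_0$, by \eqref{size}. A second order expansion in $\eta$ now gives
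\[
\tilde T(\theta)-\tilde T(\theta_0)=O_P(n^{-1/2}k^{3/2}/n)+O_P(n^{-1}k^2/n)=o_P(k/n).
\]
By \eqref{mean}, $(n/k)\tilde T(\theta_0)$ is tight and its limit laws have mean $-\kappa$. A tight sequence of Gaussian polynomials of bounded degree is bounded in $L_2$, by hypercontractivity and the Paley--Zygmund inequality. Since these polynomials are centered, their limit laws have mean zero. Hence $\kappa=0$, a contradiction.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barrow, D. L. and Smith, P. W. (1978). Asymptotic properties of best $L_2[0,1]$ approximation by splines with variable knots. \emph{Quart. Appl. Math.} 36, 293--304.

Bhaumik, P. and Ghosal, S. (2014). Bayesian estimation in differential equation models. arXiv preprint, March 2014.

Bhaumik, P. and Ghosal, S. (2015). Bayesian two-step estimation in differential equation models. \emph{Electron. J. Stat.} 9, 3124--3154. Conditions quoted from arXiv:1411.0793.

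Bhaumik, P. and Ghosal, S. (2017). Efficient Bayesian estimation and uncertainty quantification in ordinary differential equation models. \emph{Bernoulli} 23, 3537--3570. Conditions quoted from arXiv:1411.1166.

Bhaumik, P., Shi, W. and Ghosal, S. (2022). Two-step Bayesian methods for generalized regression driven by partial differential equations. \emph{Bernoulli} 28, 1625--1647.

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A} 50, 381--393.

Bogachev, V. I. (1998). \emph{Gaussian Measures}. American Mathematical Society.

Brunel, N. J.-B. (2008). Parameter estimation of ODE's via nonparametric estimators. \emph{Electron. J. Stat.} 2, 1242--1267.

Castillo, I. and Nickl, R. (2013). Nonparametric Bernstein--von Mises theorems in Gaussian white noise. \emph{Ann. Statist.} 41, 1999--2028.

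Castillo, I. and Rousseau, J. (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43, 2353--2383.

Dattner, I. and Klaassen, C. A. J. (2015). Optimal rate of direct estimators in systems of ordinary differential equations linear in functions of the parameters. \emph{Electron. J. Stat.} 9, 1939--1973.

Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.

Gugushvili, S. and Klaassen, C. A. J. (2012). $\sqrt n$-consistent parameter estimation for systems of ordinary differential equations: bypassing numerical integration via smoothing. \emph{Bernoulli} 18, 1061--1098.

Newey, W. K. (1994). The asymptotic variance of semiparametric estimators. \emph{Econometrica} 62, 1349--1382.

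Panov, M. and Spokoiny, V. (2015). Finite sample Bernstein--von Mises theorem for semiparametric problems. \emph{Bayesian Anal.} 10, 665--710.

Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

Runst, T. and Sickel, W. (1996). \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. de Gruyter.

Schumaker, L. L. (2007). \emph{Spline Functions: Basic Theory}, 3rd ed. Cambridge University Press.

Varah, J. M. (1982). A spline least squares method for numerical parameter estimation in differential equations. \emph{SIAM J. Sci. Statist. Comput.} 3, 28--46.

\endgroup
\end{document}
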